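\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Cantor}{2^{\mathbb{N}}}
\newcommand{\uh}[1]{{\upharpoonright_{#1}}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Why does computable randomness come from randomness?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rute proved that computable randomness satisfies no-randomness-from-nothing:
under an almost-everywhere computable measure-preserving map, every computably
random sequence has a computably random preimage. We give a short elementary
proof. Each betting strategy is capped so that it can be pushed forward along
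the map, and a union bound and compactness then produce the preimage. The same
capping shows that the property fails for Schnorr randomness. We also prove
Rute's resulting characterization of Martin-L\"of randomness without
Petrovi\'c's theorem on sequence-set betting.
\end{abstract}

\maketitle

\section{Introduction}

Algorithmic randomness assigns to each computable probability measure $\mu$ on
Cantor space a set of $\mu$-random sequences. Suppose an algorithm turns
$\mu$-distributed input into $\nu$-distributed output, as when a fair coin is
used to simulate a biased one. One expects the $\nu$-random sequences to be
exactly the outputs obtained from $\mu$-random inputs. For Martin-L\"of
randomness this is a classical result, going back to Levin and Shen.

\begin{thm}[{See \cite[Thms.~3.2, 3.5]{BP}, \cite[\S3]{BHS}}]\label{thm:ML}
Let $\mu$ and $\nu$ be computable probability measures, and let
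$T\colon(\Cantor,\mu)\to(\Cantor,\nu)$ be almost-everywhere computable and
measure-preserving.
\begin{enumerate}
\item $T$ sends each $\mu$-Martin-L\"of random to a $\nu$-Martin-L\"of random.
\item Each $\nu$-Martin-L\"of random has a $\mu$-Martin-L\"of random preimage.
\end{enumerate}
\end{thm}

Properties (1) and (2) are called \emph{randomness conservation} and
\emph{no-randomness-from-nothing}, and they make sense for any randomness
notion. Settling a question of Bienvenu and Porter \cite{BP}, Rute \cite{Rute}
proved that (2) is true of computable randomness and false of Schnorr
randomness. He deduced that Martin-L\"of randomness is the weakest notion with
both properties. This paper gives simpler proofs of these three theorems.

In Section~\ref{sec:CR}, we prove the main one, no-randomness-from-nothing for
computable randomness. Rute's proof, the only earlier one we know, moves to the
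graph of $T$ by the isomorphism invariance of computable randomness
\cite{RuteBetting}. It then builds conditional measures from an effective
martingale convergence theorem, and proves a van Lambalgen-type lemma for blind
randomness with respect to them. We need none of these tools, and work directly
from the definition.

In Section~\ref{sec:layerwise}, we extend the argument to Schnorr layerwise
computable maps.

In Section~\ref{sec:SR}, we show that a sequence which is not computably random
need have no preimage at all. This disposes of Schnorr randomness. The proof
reuses a lemma of Section~\ref{sec:CR}, and it also answers a question in
\cite{Rute} about sums of measures.

In Section~\ref{sec:ML}, we obtain the characterization of Martin-L\"of
randomness. For the fair-coin measure, Rute relied on a theorem of Petrovi\'c
\cite{Petrovic}. We use a map which exchanges blocks of bits instead.

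\subsection{Sources of the ideas}

The standard proof of Theorem~\ref{thm:ML}(2) finds the preimage in a compact
set of randoms \cite[\S3]{BHS}, and so do we. Closer still is an argument of
Levin for Martin-L\"of randomness, presented by Barmpalias and Shen \cite{BS}.
It pushes a test forward, compares the result with the image measure along the
given sequence, and takes a limit point.

Computable randomness presents two obstacles to this plan. There is no
universal test, and the pushforward of a computable betting strategy along a
partial map need not be computable. We meet the first with a union bound and
the second with Lemma~\ref{lem:cap}. That lemma refines the conversion of
martingales into bounded Martin-L\"of tests, due to Merkle, Mihailovi\'c, and
Slaman \cite{MMS}. The added feature is that the bounding measures stay below
$\mu$. Measures below a multiple of $\mu$ correspond to bounded martingales,
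which Freer, Kjos-Hanssen, Nies, and Stephan \cite{FKNS} used to characterize
computable randomness by Lipschitz functions.

\section{Definitions and notation}\label{sec:def}

We write $\varepsilon$ for the empty string, $[\sigma]\subseteq\Cantor$ for the
cylinder of a binary string $\sigma$, and $x\uh{n}$ for the first $n$ bits of
$x$. All measures are finite Borel measures on $\Cantor$, and $\mu(\sigma)$
abbreviates $\mu([\sigma])$. Thus a measure amounts to a nonnegative function
on strings with $\mu(\sigma)=\mu(\sigma0)+\mu(\sigma1)$. It is
\emph{computable} if this function is. We write $\beta\le\mu$ if
$\beta(\sigma)\le\mu(\sigma)$ for all $\sigma$, in which case $\mu-\beta$ is a
measure. The fair-coin measure is $\lambda(\sigma)=2^{-|\sigma|}$.

\begin{defn}\label{def:CR}
Let $\mu$ be a computable probability measure. A sequence $x$ is
\emph{$\mu$-computably random} if for every computable measure $\rho$ there is
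a constant $c$ such that
\[
\rho(x\uh{n})\le c\,\mu(x\uh{n})\qquad(n\in\mathbb{N}).
\]
\end{defn}

This is the usual definition, in which $\rho/\mu$ is the capital of a betting
strategy. (Remark~\ref{rem:integral} checks that it agrees with the definition
by integral tests in \cite{Rute}.) Taking $\rho=\lambda$ shows that
$\mu(x\uh{n})>0$ for all $n$. By rescaling, it is enough to consider
probability measures $\rho$.

A partial computable map $T$ on $\Cantor$ is given by a machine which reads $x$
and prints $T(x)$ bit by bit. Its domain is the set of inputs on which
infinitely many bits are printed, and $T$ is continuous there. It is
\emph{$\mu$-almost-everywhere (a.e.)\ computable} if $\mu(\dom T)=1$. The
\emph{pushforward} of a measure $\beta$ is given by
$\beta_T(\tau)=\beta(T^{-1}[\tau])$, and $T\colon(\Cantor,\mu)\to(\Cantor,\nu)$
is \emph{measure-preserving} if $\nu=\mu_T$.

If $T$ is $\mu$-a.e.\ computable, then
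\begin{equation}\label{eq:push}
\beta_T\text{ is computable, uniformly in a computable measure }\beta\le\mu.
\end{equation}
Indeed, the complement of $\dom T$ is $\beta$-null, so $\beta_T(\tau)$ is the
$\beta$-measure of the effectively open set of inputs whose output begins with
$\tau$. These numbers are lower semicomputable. Over all $\tau$ of a given
length they add up to $\beta(\varepsilon)$, so they are computable.

\section{No-randomness-from-nothing for computable randomness}\label{sec:CR}

Our goal is the following theorem.

\begin{thm}[{Rute \cite[Thm.~7]{Rute}}]\label{thm:main}
Let $\mu$ be a computable probability measure and let $T$ be a $\mu$-a.e.\
computable map. Every $\mu_T$-computably random $y$ is of the form $T(x)$ with
$x$ $\mu$-computably random.
\end{thm}

The proof uses two lemmas. The first collects two routine consequences of the
definition.

\begin{lem}\label{lem:small}
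Let $x$ be $\mu$-computably random.
\begin{enumerate}
\item If $\alpha_k$ are uniformly computable measures with
$\alpha_k(\varepsilon)\le2^{-k}$, and $\delta>0$, then there is a $k$ such that
$\alpha_k(x\uh{n})\le\delta\,\mu(x\uh{n})$ for all $n$.
\item Every $\mu$-a.e.\ computable map is defined at $x$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The measure $\sum_k k\alpha_k$ is computable, so for some $c$ we have
$k\alpha_k(x\uh{n})\le c\,\mu(x\uh{n})$ for all $k$ and $n$. Take $k>c/\delta$.

(2) The inputs on which at least $m$ bits are printed form an effectively open
set $D$ of $\mu$-measure one. Compute clopen sets $D_k\subseteq D$ with
$\mu(D_k)>1-2^{-k}$, and let $\alpha_k$ be $\mu$ restricted to the complement
of $D_k$. If $x\notin D$, then for each $k$ we have
$\alpha_k(x\uh{n})=\mu(x\uh{n})>0$ for large $n$, contradicting (1).
\end{proof}

The second lemma describes a gambler who starts with capital $2^{-k}$, never
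holds more than $1$, and until reaching $1$ does at least as well as the
strategy $2^{-k}\rho/\mu$.

\begin{lem}[Capping]\label{lem:cap}
Let $\mu$ and $\rho$ be computable probability measures, and consider the open
sets
\[
U_k=\bigcup\{[\sigma]:\rho(\sigma)>2^k\mu(\sigma)\}.
\]
There are uniformly computable measures $\mu=\beta_0\ge\beta_1\ge\cdots$ such
that $\beta_k(\varepsilon)=2^{-k}$ and $(\mu-\beta_k)(U_k)=0$.
\end{lem}

\begin{proof}
Let $f_k(\sigma)=\min\{\mu(\sigma),2^{-k}\rho(\sigma)\}$, and note that
$f_k(\sigma0)+f_k(\sigma1)\le f_k(\sigma)$. Start with $\beta_0=\mu\ge f_0$.
Given $\beta_{k-1}\ge f_{k-1}\ge f_k$, we define $\beta_k$ by recursion on
strings, keeping it between $f_k$ and $\beta_{k-1}$. Put
$\beta_k(\varepsilon)=f_k(\varepsilon)=2^{-k}$. If the two bounds hold at
$\sigma$, then
\[
f_k(\sigma0)+f_k(\sigma1)\le\beta_k(\sigma)\le
\beta_{k-1}(\sigma0)+\beta_{k-1}(\sigma1),
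\]
so the following split of $\beta_k(\sigma)$ keeps both bounds at both children:
\begin{align*}
\beta_k(\sigma0)&=\min\{\beta_{k-1}(\sigma0),\ \beta_k(\sigma)-f_k(\sigma1)\},\\
\beta_k(\sigma1)&=\max\{\beta_k(\sigma)-\beta_{k-1}(\sigma0),\ f_k(\sigma1)\}.
\end{align*}
These operations on reals are computable. Finally, if
$\rho(\sigma)>2^k\mu(\sigma)$ then $f_k(\sigma)=\mu(\sigma)$, and so
$(\mu-\beta_k)(\sigma)=0$.
\end{proof}

The measure $\rho$ may put mass where $T$ diverges, but the measures $\beta_k$
cannot. They can therefore be pushed forward and tested against $y$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B_n=T^{-1}[y\uh{n}]$, so that $\mu(B_n)=\mu_T(y\uh{n})>0$. List all
computable probability measures, noneffectively, as $\rho_1,\rho_2,\ldots$

Fix $i$, and apply Lemma~\ref{lem:cap} to $\mu$ and $\rho_i$. By
\eqref{eq:push}, the measures $(\beta_k)_T$ are uniformly computable, and they
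have mass $2^{-k}$. So Lemma~\ref{lem:small}(1), applied to $y$ and $\mu_T$,
gives a $k$ such that
\[
\mu(U_k\cap B_n)\le\beta_k(B_n)\le2^{-i-1}\mu(B_n)\qquad(n\in\mathbb{N}).
\]
Write $V_i$ for this $U_k$. The ratio $\rho_i/\mu$ is bounded along every
sequence outside $V_i$.

Hence the compact set $K=\Cantor\smallsetminus\bigcup_{i\ge1}V_i$ consists of
$\mu$-computable randoms, and summing over $i$ gives
\begin{equation}\label{eq:half}
\mu(K\cap B_n)\ge\tfrac12\mu(B_n)>0\qquad(n\in\mathbb{N}).
\end{equation}
By Lemma~\ref{lem:small}(2), $T$ is defined and continuous on $K$, so $T(K)$ is
closed. By \eqref{eq:half}, $T(K)$ meets every $[y\uh{n}]$. Therefore
$y\in T(K)$.
\end{proof}

\begin{rem}\label{rem:integral}
In \cite{Rute}, $x$ is called $\mu$-computably random if $t(x)<\infty$ whenever
$t\ge0$ is lower semicomputable and some computable probability measure $\rho$
satisfies $\int_{[\sigma]}t\,d\mu\le\rho(\sigma)$ for all $\sigma$. The
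equivalence with Definition~\ref{def:CR} is known \cite{RuteBetting}, and can
also be read off from the above. If $x$ satisfies Definition~\ref{def:CR}, then
\[
t(x)=\sup_n\inf_{[x\uh{n}]}t\le\sup_n\frac{\rho(x\uh{n})}{\mu(x\uh{n})}<\infty.
\]
If it does not, then $x\in\bigcap_kU_k$ for some $\rho$. The function
$t=\sum_{k\ge1}\mathbf{1}_{U_k}$ is then infinite at $x$, and its integrals are
bounded by the computable probability measure $\sum_{k\ge1}\beta_k$.
\end{rem}

\section{A generalization of Theorem~\ref{thm:main}}\label{sec:layerwise}

Following Miyabe \cite{Miyabe}, call a measurable map
$T\colon(\Cantor,\mu)\to\Cantor$ \emph{Schnorr layerwise computable} if there
are effectively closed sets $C_j$ such that $\mu(C_j)\ge1-2^{-j}$, the real
$\mu(C_j)$ is computable, and $T$ is computable on $C_j$, all uniformly in $j$.
For such a map we remove one more open set from $K$.

\begin{thm}[{Rute \cite[Thm.~19]{Rute}}]\label{thm:layerwise}
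Theorem~\ref{thm:main} holds for Schnorr layerwise computable $T$.
\end{thm}

\begin{proof}
First, \eqref{eq:push} is still true. The sets $C_j\cap T^{-1}[\tau]$ are
uniformly effectively closed, so for computable $\beta\le\mu$ the numbers
\[
\beta_T(\tau)=\inf_j\bigl(\beta(C_j\cap T^{-1}[\tau])+2^{-j}\bigr)
\]
are upper semicomputable. At each length they add up to $\beta(\varepsilon)$,
so they are computable. We therefore obtain $K$ and \eqref{eq:half} as before.

Likewise the numbers $\mu(C_j\cap[\sigma])$ are computable, being upper
semicomputable with sum $\mu(C_j)$ at each length. So the restrictions of $\mu$
to the complements of the $C_j$ are uniformly computable. Applied to their
pushforwards, Lemma~\ref{lem:small}(1) gives a $j$ with
$\mu(B_n\smallsetminus C_j)\le\frac14\mu(B_n)$ for all $n$. By \eqref{eq:half},
the compact set $K\cap C_j$ meets every $B_n$. Since $T$ is continuous on this
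set, $y\in T(K\cap C_j)$.
\end{proof}

Rute carries this statement over to computable metric spaces by a change of
coordinates \cite[\S4.2]{Rute}. We have nothing to add to that step.

\section{Failure of no-randomness-from-nothing for Schnorr randomness}
\label{sec:SR}

The capping lemma also yields a strong converse to Theorem~\ref{thm:main}.

\begin{thm}[{Rute \cite[Thm.~25]{Rute}}]\label{thm:converse}
Let $\mu$ be a computable probability measure. If $y$ is not $\mu$-computably
random, then $y$ is outside the range of some a.e.\ computable
measure-preserving map $T\colon(\Cantor,\lambda)\to(\Cantor,\mu)$.
\end{thm}

We break $\mu$ into pieces which avoid $y$, and then sample from the pieces.

\begin{lem}\label{lem:pieces}
If $y$ is not $\mu$-computably random, then $\mu=\sum_{k\ge0}\mu_k$ for
uniformly computable measures $\mu_k$ of mass $2^{-k-1}$, each of which
vanishes on some cylinder containing $y$.
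\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:cap} with a $\rho$ for which $y\in\bigcap_kU_k$, and let
$\mu_k=\beta_k-\beta_{k+1}$. The sum telescopes to $\mu$. Since
$\mu_k\le\mu-\beta_{k+1}$, it vanishes on the open set $U_{k+1}\ni y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
We define open intervals $I_{k,\sigma}$ of length $\mu_k(\sigma)$ with
uniformly computable endpoints. Let $I_{k,\varepsilon}=(2^{-k-1},2^{-k})$, and
cut $I_{k,\sigma}$ into a left part $I_{k,\sigma0}$ and a right part
$I_{k,\sigma1}$ of the required lengths. Intervals of length zero are empty.

The machine for $T$ reads its input as the binary expansion of a real $u$. It
first searches for the $k$ with $u\in I_{k,\varepsilon}$. Having printed
$\sigma$, it searches for the bit $b$ with $u\in I_{k,\sigma b}$ and prints
$b$. All searches succeed except for countably many $u$, so $T$ is a.e.\
computable and $\lambda_T(\sigma)=\sum_k\mu_k(\sigma)=\mu(\sigma)$. For each
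$k$, some $I_{k,y\uh{n}}$ is empty. Hence the output is never $y$.
\end{proof}

\begin{cor}
No-randomness-from-nothing fails for Schnorr randomness. Moreover, $\lambda$ is
a sum of uniformly computable measures $\mu_k$ such that some $\lambda$-Schnorr
random is not $\mu_k$-Schnorr random for any $k$.
\end{cor}

\begin{proof}
Wang \cite{Wang} showed that there is a $\lambda$-Schnorr random which is not
$\lambda$-computably random. Apply Theorem~\ref{thm:converse} and
Lemma~\ref{lem:pieces} to it, noting that a null cylinder contains no Schnorr
randoms.
\end{proof}

The second statement answers \cite[Question~23]{Rute} in the negative.

\section{Characterizing Martin-L\"of randomness}\label{sec:ML}

It remains to prove the third of Rute's theorems, in both of its forms.

\begin{thm}[{Rute \cite[Thms.~33, 36]{Rute}}]\label{thm:char}
Consider randomness conservation and no-randomness-from-nothing for a.e.\
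computable measure-preserving maps.
\begin{enumerate}
\item Among sets $A\subseteq\Cantor$ with both properties for maps
$(\Cantor,\lambda)\to(\Cantor,\lambda)$, the set of $\lambda$-Martin-L\"of
randoms is the largest.
\item Among families $(A_\mu)$, indexed by the computable probability measures,
with both properties for all maps $(\Cantor,\mu)\to(\Cantor,\nu)$, the family
of $\mu$-Martin-L\"of randoms is the largest.
\end{enumerate}
\end{thm}

Petrovi\'c \cite{Petrovic} constructed two total computable
$\lambda$-preserving maps such that, whenever $x$ is not Martin-L\"of random,
one of its two images is not computably random. We borrow his idea of using a
pair. Our task is easier, because no-randomness-from-nothing supplies a second
sequence $z$ to work with. (Petrovi\'c \cite{Petrovic26} has also proved a
result of the same shape as the next lemma, for two nonmonotonic strategies
betting on an encoding of $x$.) In the lemma, randomness is with respect to
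$\lambda$, and we identify $\Cantor\times\Cantor$ with $\Cantor$ by
interleaving.

\begin{lem}\label{lem:swap}
There is a total computable $\lambda$-preserving map
$F\colon\Cantor\times\Cantor\to\Cantor$ such that if $z$ and $F(x,z)$ are both
computably random, then $x$ is Martin-L\"of random.
\end{lem}

\begin{proof}
Enumerate prefix-free sets of generators for all levels $k\ge1$ of a universal
Martin-L\"of test (see \cite[Ch.~6]{DH}). This gives a computable sequence of
nonempty strings $\sigma_i$ such that the numbers $p_i=2^{-|\sigma_i|}$ have
finite sum, and every sequence which is not Martin-L\"of random extends
$\sigma_i$ for infinitely many $i$. Cut a sequence into consecutive blocks of
lengths $|\sigma_0|,|\sigma_1|,\ldots$, and say that it has a \emph{hit} at $i$
if its $i$th block is $\sigma_i$.

A computable random has only finitely many hits. To see this, let $\rho$ be the
computable measure which fills the blocks independently, writing $\sigma_i$ in
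block $i$ with probability $p_i$ and using fair coin tosses otherwise. Block
$i$ multiplies $\rho/\lambda$ by $2-p_i\ge2(1-p_i)$ at a hit, and by $1-p_i$
otherwise. Since $\prod_i(1-p_i)>0$, infinitely many hits make $\rho/\lambda$
unbounded.

To compute $F(x,z)$, modify the pair in stages. At stage $i$, look at the first
$|\sigma_i|$ bits of the current $x$ and at the $i$th block of $z$. \emph{If
either of these two strings is $\sigma_i$, exchange them.} Then output the
$i$th block of $z$, which no other stage touches. Each stage is an involution
involving finitely many bits, so it preserves $\lambda\otimes\lambda$. Hence
$F$ is total computable and measure-preserving.

An exchange at stage $i$ means that the original $z$ or the output has a hit at
$i$. So if both are computably random, there are only finitely many exchanges.
The first sequence then settles on a finite variant $x'$ of $x$, and $x'$
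extends $\sigma_i$ for only finitely many $i$, since otherwise exchanges would
continue. Thus $x'$ is Martin-L\"of random, and so is its finite variant $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Martin-L\"of randomness has both properties by Theorem~\ref{thm:ML}.

(1) Let $A$ have both properties. By Theorem~\ref{thm:converse}, all its
members are computably random. Given $x\in A$, no-randomness-from-nothing for
the first projection gives a $z$ with $(x,z)\in A$. By conservation, $z$ and
$F(x,z)$ lie in $A$. So $x$ is Martin-L\"of random by Lemma~\ref{lem:swap}.

(2) Let $(A_\mu)$ have both properties, and let $y\in A_\mu$. Subdividing
$(0,1)$ according to $\mu$, as in the proof of Theorem~\ref{thm:converse},
gives an a.e.\ computable measure-preserving map
$T\colon(\Cantor,\lambda)\to(\Cantor,\mu)$. Then $y=T(x)$ for some
$x\in A_\lambda$. By (1), $x$ is $\lambda$-Martin-L\"of random, so $y$ is
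$\mu$-Martin-L\"of random by Theorem~\ref{thm:ML}(1).
\end{proof}

\end{document}
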